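\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}
\sloppy

\centerline{\large\bf Potential Barriers to Gaugino Condensation}
\centerline{\large\bf in the Early Universe}
\vskip 1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask whether a potential barrier obstructs the formation of a gaugino
condensate. We work in $SU(N)$ super Yang--Mills theory with a light adjoint
superfield, where the potential follows from the Seiberg--Witten solution.
The chirally symmetric configurations are connected to the condensed vacua by
descending paths for every $N$ except $N=3$, where the Argyres--Douglas points
are metastable vacua. We also construct metastable vacua for every $N$
divisible by three and for all sufficiently large $N$. An adjoint mass alone
can therefore produce false vacua on the Coulomb branch.
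\end{abstract}

\section{Introduction}

Gaugino condensation in a hidden sector is a standard origin for the scale of
supersymmetry breaking. For this mechanism to work, the universe must be able
to pass from a state without a condensate to the condensed vacuum.
Goldberg~\cite{gold} found that the Veneziano--Yankielowicz
Lagrangian~\cite{vy} places a large barrier in the way. Matsuda~\cite{mat},
using a Nambu--Jona-Lasinio approach related to that of ref.~\cite{ross},
found no barrier in the simplest model, and a barrier for some values of the
dilaton. He left open which description is correct. The difficulty is that a
barrier depends on the K\"ahler potential of the condensate, which is not
known~\cite{gold2}.

The K\"ahler metric is known if the theory contains an adjoint chiral
superfield whose mass $m$ is small compared with the dynamical scale
$\Lambda$~\cite{sw,sun}. For $SU(2)$, Intriligator, Seiberg and
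Shih~\cite{iss} found only the supersymmetric minima. Ooguri, Ookouchi and
Park~\cite{oop} and Pastras~\cite{pas} obtained metastable vacua by adding
tuned higher-dimension operators, and ref.~\cite{oop} states that a mass term
gives only saddle points. Auzzi and Rabinovici~\cite{ar} pointed out that
there was neither an example of a metastable vacuum produced by the mass term
alone nor a proof that none exists. We know of no later resolution.

Here we settle that question, and with it the question of the barrier in this
theory. We prove the following statements about the scalar potential $V$ at
leading order in $m/\Lambda$.
\begin{itemize}
\item[(A)] If $N\neq3$, every chirally symmetric configuration with $V>0$ is
joined to a condensed vacuum by a path on which $V$ strictly decreases.
\item[(B)] If $N=3$, the two Argyres--Douglas points are chirally symmetric
strict local minima with $V>0$.
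\item[(C)] If $N$ is divisible by three, there is a strict local minimum with
$V>0$ and vanishing gaugino condensate.
\item[(D)] There is a constant $c_1>0$ such that, for all sufficiently large
$N$, there are at least $c_1N^2$ strict local minima with $V>0$.
\end{itemize}
The case $N=2$ of (A) reproduces ref.~\cite{iss}. After the proofs we estimate
the lifetime of these states and include the dilaton.

\section{Formation of the condensate in a solvable hidden sector}

We start from the ${\cal N}=2$ $SU(N)$ vector multiplet and add the
superpotential $W=mu$, with $u=\frac12{\rm Tr}\,\Phi^2$. We keep $N$ fixed and
take $|m|\ll|\Lambda|$. In units of $\Lambda$, the Coulomb branch is
described by~\cite{sw,sun}
\begin{equation}
y^2=P(x)^2-4,\qquad P(x)=x^N-ux^{N-2}-\cdots .
\end{equation}
The derivatives of the special coordinates along a variation $\dot P$ are the
periods of $\dot P\,dx/y$. By the Riemann bilinear relation, the squared
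length of $\dot P$ is $c_0\int d^2x\,|\dot P|^2/|P^2-4|$, where $c_0>0$ is a
normalization constant. Since $g^{u\bar u}$ is the maximum of $|\dot u|^2$
over unit vectors, the potential $V=|m|^2g^{u\bar u}$ is
\begin{equation}\label{V}
V=\frac{|m\Lambda|^2}{c_0J(P)},\qquad
J(P)=\min_Q\int d^2x\,\frac{|Q(x)|^2}{|P(x)^2-4|}.
\end{equation}
The minimum is over monic polynomials $Q$ of degree $N-2$. Minima of $V$ are
maxima of $J$.

We use (\ref{V}) on the singular loci too. At a double zero of $P^2-4$,
convergence forces $Q$ to vanish, so only variations tangent to the locus
count. This is the effect of monopole condensation: with
$W=mu+\sqrt2\,a_DM\tilde M$, the condensate $M\tilde M$ cancels the $F$-term
normal to $a_D=0$. By Fatou's lemma $J$ is lower semicontinuous, so a path
can be moved off a singular locus at an arbitrarily small cost in $V$.
The potential vanishes at the $N$ condensed vacua~\cite{ds},
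\begin{equation}\label{susy}
P=2t^NT_N(x/2t),\qquad t^{2N}=1,
\end{equation}
where $T_N$ is the Chebyshev polynomial.

The chiral symmetry $Z_{2N}$ acts by $x\to e^{i\pi/N}x$ and
$\lambda\lambda\to e^{2\pi i/N}\lambda\lambda$. We call a configuration
chirally symmetric if it is invariant under the subgroup $Z_N$, that is, if
$P=x^N-v$. For $N\geq3$ this subgroup forbids a gaugino condensate. For $N=2$
these configurations fill the Coulomb branch. Below, $\alpha=1/N$,
$\omega=e^{2\pi i/3}$, and $K$ denotes positive constants that may change
from line to line.

\paragraph{The symmetric configurations.}
The simplest case is $P=x^N-v$. Averaging over $Z_N$ shows that the monomials
in $Q$ are orthogonal, so $Q=x^{N-2}$. Put $x^N=2\cosh w-2\cosh w_0$, with
$v=-2\cosh w_0$ and $w=\xi+i\phi$ on the cylinder $\phi\sim\phi+2\pi$. Then
\begin{equation}\label{conv}
J=\frac{\alpha}{2}\int d^2w\,g(w+w_0)\,g(w-w_0),\qquad
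g(w)=(2\cosh\xi-2\cos\phi)^{-\alpha}.
\end{equation}
This is the convolution $g*g$ at $2w_0$. The function $g$ is even and
strictly decreasing in each of $|\xi|$ and $|\phi|\leq\pi$. Convolution
preserves this property on a line and on a circle, as one sees by writing
each factor as a superposition of indicator functions of centred intervals.

Hence $J$ strictly increases when we first bring ${\rm Re}\,w_0$ to zero and
then bring $2\,{\rm Im}\,w_0$ to the nearest multiple of $2\pi$. Every
symmetric configuration thus descends to $v=\pm2$. For $N=2$ these are the
vacua (\ref{susy}), and (A) is proved. For $N\geq3$ the integral
(\ref{conv}) is finite at $v=\pm2$. These are the Argyres--Douglas
points~\cite{ad}. They are exchanged by $Z_{2N}$, so we consider only $v=2$.

\paragraph{A path to the condensed vacuum.}
For $N\geq3$, the path
\begin{equation}\label{path}
P_\tau=2t^NT_N(x/2t)-2t^N-2,\qquad t^N=-\tau,\qquad 0\leq\tau\leq1,
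\end{equation}
joins $x^N-2$ to a vacuum (\ref{susy}). With $x=2t\cosh w$ we have
$P_\tau+2=4t^N\sinh^2(Nw/2)$, and the general $Q$ is
\[
Q\,dx=2t^{N-1}\Big[\sinh(N-1)w+\sum_{j=1}^{N-2}q_j\sinh jw\Big]dw .
\]
The weight $1/|P_\tau^2-4|$ is invariant under $w\to w+2\pi i/N$. The terms
with $2\leq j\leq N-2$ are therefore orthogonal to the other two, and they
vanish at the minimum. Convergence at $w=2\pi i/N$ forces $q_1=1$. Thus
\[
J=\frac{\tau^{1-2\alpha}}{2}\int d^2w\,
\frac{|\cosh\frac{(N-2)w}{2}|^2}{|1+\tau\sinh^2\frac{Nw}{2}|}.
\]
The numerator is $\frac12[\cosh(N-2)\xi+\cos(N-2)\phi]$, and its second term
averages to zero. Substituting $s=-e^{Nw}$ gives
\begin{equation}\label{Js}
J=\alpha\,\tau^{-2\alpha}\int d^2s\,\frac{|s|^{-2\alpha}}{|s^2-2zs+1|},
\qquad z=\frac2\tau-1 .
\end{equation}

This integral is twice the area of the image of the upper half plane under
the Schwarz--Christoffel map $\int s^{-\alpha}(s^2-2zs+1)^{-1/2}ds$. The
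image is a trapezoid with two right angles and an acute angle $\pi\alpha$.
Its parallel sides are the Legendre functions ${\cal Q}_{\alpha-1}(z)$ and
${\cal Q}_{-\alpha}(z)$. Here
${\cal Q}_\nu(z)=\int_0^{s_-}s^\nu(s^2-2zs+1)^{-1/2}ds$, and $s_-$ is the
smaller root of the quadratic. We obtain
\begin{equation}\label{exact}
J(P_\tau)=\frac\alpha4\tan(\pi\alpha)\,A(\tau),\qquad A=Y_1^2-Y_2^2,
\end{equation}
where
\begin{align*}
Y_1&=2\tau^{-\alpha}{\cal Q}_{\alpha-1}
 =B(\alpha,\alpha)\,{}_2F_1(\alpha,\alpha;2\alpha;\tau),\\
Y_2&=2\tau^{-\alpha}{\cal Q}_{-\alpha}
 =B(1-\alpha,1-\alpha)\,\tau^{1-2\alpha}\,
 {}_2F_1(1-\alpha,1-\alpha;2-2\alpha;\tau).
\end{align*}
At small $\tau$,
\begin{equation}\label{small}
A=B(\alpha,\alpha)^2\,(1+\alpha\tau+\cdots)
-B(1-\alpha,1-\alpha)^2\,\tau^{2-4\alpha}(1+\cdots).
\end{equation}
For $N>4$ the linear term dominates, so $A'>0$ near $\tau=0$. The same holds
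for $N=4$, because $\frac14B(\frac14,\frac14)^2\simeq13.8$ exceeds
$B(\frac34,\frac34)^2\simeq2.9$.

We now show that $A$ keeps increasing when $N\geq4$. Both $Y_i$ satisfy
$(\sigma Y')'=\alpha^2\tau^{2\alpha-1}Y$, with
$\sigma=\tau^{2\alpha}(1-\tau)$. Hence $W_0=\sigma(Y_1Y_2'-Y_2Y_1')$ is
constant. Put $E=\sigma A'/2$. The identity
$\sigma^2A\,(Y_2'^2-Y_1'^2)=W_0^2-E^2$ gives
\begin{equation}\label{ode}
\sigma AE'=E^2-W_0^2+\alpha^2\tau^{4\alpha-1}(1-\tau)A^2 .
\end{equation}
Suppose that $A'<0$ on a maximal interval $(\tau_1,\tau_2)$. We have
$\tau_1>0$ by (\ref{small}), and $\tau_2<1$ because $A\to\infty$ at $\tau=1$.
Then $E$ vanishes at both ends, and $E'(\tau_1)\leq0\leq E'(\tau_2)$.
Since $A>0$, the last term of (\ref{ode}) is at most $W_0^2$ at $\tau_1$ and
at least $W_0^2$ at $\tau_2$. But for $\alpha\leq\frac14$ this term strictly
decreases on the interval, which is a contradiction. So $A'\geq0$, and the
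analytic function $A$ is strictly increasing. This proves (A).

\paragraph{The barrier for $SU(3)$.}
For $N=3$ the negative term in (\ref{small}) dominates:
\begin{equation}\label{su3}
J(P_\tau)=J_0+\frac\kappa3\tau^{2/3}+\frac{J_0}{3}\tau+\cdots,
\end{equation}
\[
J_0=\frac{\sqrt3}{12}B(\tfrac13,\tfrac13)^2\simeq4.05,\qquad
\kappa=-\frac{\sqrt3}{4}B(\tfrac23,\tfrac23)^2\simeq-1.83 .
\]
Along this path $V$ first rises, by about half a percent at
$\tau\simeq0.03$. We must show that it rises in every direction.

Let $R=P+2$. Its roots $r_1,r_2,r_3$ sum to zero, and
$\epsilon=\max|r_i|$ is small. Take $Q=x-c$ with $|c|\leq K\epsilon$. Changing
variables to $s=R(x)$ gives
\begin{equation}\label{trial}
\int\frac{|x-c|^2\,d^2x}{|R||R-4|}=J_0+\int\frac{\rho(s)\,d^2s}{|s||s-4|},
\qquad
\rho(s)=\sum_{R(x)=s}\frac{|x-c|^2}{|R'(x)|^2}-\frac13|s|^{-2/3}.
\end{equation}
For $|s|\geq K\epsilon^3$ the three solutions are
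$x=\zeta+u/3\zeta+O(\epsilon^3/\zeta^2)$, with $\zeta^3=s$. At each of them
$(x-c)/R'=[\zeta-c+O(\epsilon^3/\zeta^2)]/3\zeta^2$. The cross terms between
$\zeta$ and $c$ cancel in the sum, leaving
\begin{equation}\label{rho}
\rho(s)=\tfrac13|c|^2|s|^{-4/3}+O(\epsilon^3|s|^{-5/3}).
\end{equation}

Now write $1/(|s||s-4|)=1/(4|s|)+h(s)$. The function $h$ is bounded near
$s=0$ and is $O(1/|s|)$ at infinity. The region $|s|<K\epsilon^3$ contributes
$O(\epsilon^4)$ to $\int\rho h$, since there the sum in $\rho$ integrates to
$\int_{|R|<K\epsilon^3}|x-c|^2d^2x$. Using (\ref{rho}) elsewhere, we find
\begin{equation}\label{split}
\int\frac{|x-c|^2\,d^2x}{|R||R-4|}
=J_0+\frac14I(c)+\frac{\kappa'}{3}|c|^2+O(\epsilon^3),
\end{equation}
uniformly in the relative positions of the roots. Here
$\kappa'=\int|s|^{-4/3}h\,d^2s$ is a constant, and
\[
I(c)=\int\frac{\rho\,d^2s}{|s|}
=\lim_{L\to\infty}\Big[\int_{|R|<L}\frac{|x-c|^2}{|R|}\,d^2x-2\pi L^{1/3}\Big].
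\]

To evaluate $I(c)$, consider $\eta=dx/\sqrt R$ and $\eta_c=(x-c)\eta$ on the
double cover defined by $\sqrt R$. In the coordinate $z=R^{-1/6}$ at infinity,
$\eta=[-2+O(z^2)]dz$ and $\eta_c=[-2/z^2+O(1)]dz$. Apply Stokes' theorem to
the cut surface with a small disc about $z=0$ removed. The boundary of the
disc cancels the subtraction in $I(c)$, and only the periods remain.

If $R$ has a double root and $c$ is that root, the surface is rational and
$I(c)=0$. The path (\ref{path}) is of this type, with $c=-t$. Comparing
(\ref{split}) with (\ref{su3}) therefore gives $\kappa'=\kappa<0$.

If the roots are distinct, the surface is a torus. Put $M=\int d^2x/|R|$, and
denote the two periods by superscripts. The bilinear relations are
\[
{\rm Im}\,(\bar\eta^1\eta^2)=2M,\qquad
{\rm Im}\,(\bar\eta_c^1\eta_c^2)=2I(c),\qquad
|\eta^1\eta_c^2-\eta^2\eta_c^1|=8\pi .
\]
We can expand the periods as $\eta_c^i=\beta\bar\eta^i+(c_*-c)\eta^i$, which
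defines $c_*$. The last relation gives $|\beta|=2\pi/M$, and so
\begin{equation}\label{I}
I(c)=M|c-c_*|^2-\frac{4\pi^2}{M}.
\end{equation}

Label the roots so that $r_1$ and $r_3$ are farthest apart. Then
$|r_1-r_3|\geq\epsilon$, and $r_2$ belongs to a closest pair. We have
$I(r_2)\leq K\epsilon$, by (\ref{rho}) at large $|s|$ and by
\[
\int_{|x|<K\epsilon}\frac{|x-r_2|\,d^2x}{|x-r_1||x-r_3|}\leq K\epsilon
\]
at small $|s|$. Also $M\geq1/(K\epsilon)$ by scaling. Thus (\ref{I}) implies
$|c_*-r_2|^2\leq K\epsilon/M$, and in particular $|c_*|\leq K\epsilon$.

We choose $c=c_*$, or the double root when $M=\infty$. Then
\[
J(P)\leq J_0-\frac{\pi^2}{M}-\frac{|\kappa|}{3}|c|^2+O(\epsilon^3).
\]
If $\epsilon M$ exceeds a sufficiently large constant, two roots nearly
coincide on the scale $\epsilon$. Then $|r_2|$ is close to $\epsilon/2$, and
$|c|\geq\epsilon/4$. Otherwise $1/M\geq\epsilon/K$. In both cases, for small
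$\epsilon$,
\begin{equation}\label{B}
J(P)\leq\int\frac{|x-c|^2\,d^2x}{|R||R-4|}\leq J_0-\frac{\epsilon^2}{K}.
\end{equation}
This proves (B). Together with (A), it shows that $SU(3)$ is the only $SU(N)$
group with a chirally symmetric false vacuum.

\paragraph{Stability with condensed monopoles.}
For larger groups we need a stability criterion on the singular loci. Suppose
\[
P_*^2-4=F_*\prod_{j=1}^n(x-p_j^*)^2,
\]
where the $p_j^*$ are distinct and $F_*(p_j^*)\neq0$. Let $J_*=J(P_*)$ be
finite and attained at $Q=q_*\prod_j(x-p_j^*)$. Near $P_*$ we can factorize
\[
P^2-4=F\prod_{j=1}^n[(x-p_j)^2-\delta_j],\qquad \delta=\max_j|\delta_j|,
\]
with coefficients holomorphic in $P$. At $P_*$, the variation $\dot\delta_j$
is a nonzero multiple of $\dot P(p_j^*)$. By Lagrange interpolation the
$\delta_j$ are independent coordinates. Hence ${\cal Z}=\{\delta=0\}$ is a
manifold of dimension $N-1-n$, and $P$ lies within $K\delta$ of it.

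We make two assumptions.
\begin{itemize}
\item[(a)] There are monic polynomials $q$, tending to $q_*$ as $P\to P_*$,
such that $\int d^2x\,|q|^2/|F|\leq J_*-D(P)+K\delta^{1/2}$. Here $D\geq0$ is
continuous, and it is positive on ${\cal Z}$ away from $P_*$.
\item[(b)] The function
$C(p)=\int d^2x\,|q_*|^2/[\,|F_*|(x-p)]$ is nonzero at every $p_j^*$.
\end{itemize}
Then $P_*$ is a strict maximum of $J$. More precisely, near $P_*$,
\begin{equation}\label{crit}
J(P)\leq J_*-D(P)-\frac{1}{K\log(1/\delta)} .
\end{equation}

To prove this, let $|\delta_1|=\delta>0$, and use the monic trial polynomial
\[
Q=q\,\Big(1+\frac{\beta}{x-p_1}\Big)\prod_j(x-p_j).
\]
The integral in (\ref{V}) is $A_0+2\,{\rm Re}(\beta A_1)+|\beta|^2A_2$. Here
$A_0$, $A_1$ and $A_2$ are the integrals of $1$, $1/(x-p_1)$ and
$1/|x-p_1|^2$ against
\[
\frac{|q|^2}{|F|}\prod_jg_j,\qquad
g_j=\frac{|x-p_j|^2}{|(x-p_j)^2-\delta_j|}.
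\]
Since $|g_j-1|\leq|\delta_j|/|(x-p_j)^2-\delta_j|$, we have
$A_0=\int|q|^2/|F|+O(\delta\log(1/\delta))$. Direct integration near $p_1$
gives $A_2\leq K\log(1/\delta)$.

By (a) and Scheff\'e's lemma, $|q|^2/|F|$ tends to $|q_*|^2/|F_*|$ in $L^1$.
Near $p_1$ this weight is bounded, and
$g_1/|x-p_1|\leq\frac12\sum_\pm|x-p_1\pm\sqrt{\delta_1}|^{-1}$ is uniformly
integrable. Hence $A_1\to C(p_1^*)\neq0$. Minimizing over $\beta$ gives
$J\leq A_0-|A_1|^2/A_2$. The inverse logarithm dominates $\delta^{1/2}$, and
(\ref{crit}) follows. For $\delta=0$ it is just (a).

We shall need (b) when $|q_*|^2/|F_*|=1/|F|$, with $F$ a quartic equal or
close to
\[
F_0=x(x^3-4).
\]
Let $\Gamma=\{x:\,0\leq x^3\leq4\}$, which consists of three segments joining
the roots of $F_0$. On the torus $y^2=F$, define $f=yC(x)$. The Cauchy formula
gives $\bar\partial f=-\pi\,\overline{dx/y}$. The function $f$ is odd in $y$
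and vanishes at the branch points. At infinity it behaves as
$-(y/x)\int d^2x'/|F|$. So $f$ is harmonic, apart from simple poles at the two
points at infinity, and $\partial f$ is a quadratic polynomial times $dx/y$.
This polynomial is fixed by the pole and the periods, so it depends smoothly
on $F$.

For $F=F_0$, the relation $C(\omega p)=\omega^{-1}C(p)$ leaves only its
leading term:
\[
df=-J_0\,x^2\frac{dx}{y}-\pi\,\overline{\frac{dx}{y}} .
\]
On $0<x<4^{1/3}$ the function $y$ is imaginary, so $df=-(J_0x^2-\pi)dx/y$.
The factor $J_0x^2-\pi$ changes sign only once, and $f$ vanishes at both ends.
Hence $f\neq0$ in between. At both ends $|\partial f|\neq|\bar\partial f|$, so
the zeros at the branch points are nondegenerate. These properties survive a
small change of $F$. We conclude that
\begin{equation}\label{C}
C(p)\neq0\quad\mbox{for $F$ near $F_0$ and $p$ near $\Gamma$ with $F(p)\neq0$.}
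\end{equation}

\paragraph{The groups $SU(3k)$.}
The Chebyshev multiplication map of ref.~\cite{civ} sends a cubic $\tilde P$
to $P=2T_k(\tilde P/2)$, and
\[
P^2-4=(\tilde P^2-4)\,U_{k-1}(\tilde P/2)^2 ,
\]
where $U_{k-1}$ is the Chebyshev polynomial of the second kind. Let $P_*$ be
the image of $x^3-2$. Then $F_*=x^3(x^3-4)$, $q_*=x$ and $J_*=J_0$. The
$3(k-1)$ points $p_j^*$ solve $x^3=2+2\cos(l\pi/k)$ with $0<l<k$. They lie on
$\Gamma$ and are not roots of $F_0$, so (b) follows from (\ref{C}).

The manifold ${\cal Z}$ has dimension two, so near $P_*$ it is the image of
the $SU(3)$ Coulomb branch. For $P$ near $P_*$ we can therefore write
$F=R\,[R-4+O(\delta)]$, where $R$ is the cubic factor with three small roots.
A translation by $O(\delta)$ makes these roots sum to zero. Take $q=x-c$, with
$c$ chosen as in (\ref{B}). The $O(\delta)$ term moves only the three simple
roots near $x^3=4$, and it changes the integral by $O(\delta\log(1/\delta))$.
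So (a) holds with $D=\epsilon^2/K$, and $P_*$ is a strict minimum of $V$.

Since $P_*$ is a polynomial in $x^3$, it is invariant under
$Z_3\subset Z_{2N}$. This subgroup multiplies $\lambda\lambda$ by $\omega^2$,
so the condensate vanishes. This proves (C).

\paragraph{All large $N$.}
Next we deform this vacuum to values of $N$ that are not multiples of three.
We use Abel's description of the loci $P^2-4=FH^2$, with $F$ quartic, by
periods~\cite{pell}. Let $F=\prod_{j=0}^3(x-e_j)$, and define
\[
\Theta(x)=\int_{e_3}^x\frac{x'-x_0}{\sqrt{F(x')}}\,dx',\qquad
\Theta_j=\int_{e_0}^{e_j}d\Theta,\qquad
\Theta_\infty=\lim_{x\to\infty}(\Theta-\log x).
\]
We work near the base point $e_0=x_0=0$, $e_j=4^{1/3}\omega^j$. There
$x^3-2=2\cosh3\Theta$ and $\Theta_\infty=0$, and we choose the branches so
that $\Theta_j=i\pi/3$. The residue at infinity gives
$\Theta_1+\Theta_2+\Theta_3=i\pi$ at all nearby points.

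Suppose that $\Theta_\infty=0$ and $\Theta_j=i\pi n_j/N$ with integers $n_j$.
Then $P=2\cosh N\Theta$ is single valued, and so it is a monic polynomial of
degree $N$. It obeys
\begin{equation}\label{pell}
P^2-4=FH^2,\qquad P'=N(x-x_0)H,
\end{equation}
with $H$ a polynomial of degree $N-2$. A translation removes the $x^{N-1}$
term of $P$. Convergence in (\ref{V}) forces $Q=H$, so $J=\int d^2x/|F|$.
This expression is smooth in $F$ and does not involve $N$.

At the base point, the map
$(e_0,\dots,e_3,x_0)\mapsto(\Theta_1,\Theta_2,\Theta_\infty)$ has rank three.
Indeed, for a vector in its kernel, $\dot\Theta(x)$ is a single-valued odd
function on the torus. It vanishes at infinity and has at most simple poles at
the $e_j$. Thus $\dot\Theta=\ell(x)/\sqrt F$, with $\ell$ of degree at most
one and $\ell(e_j)=-(e_j-x_0)\dot e_j$. In particular $\ell(0)=0$, and after
subtracting a translation we have $\ell=0$. This leaves
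$\dot e_1=\dot e_2=\dot e_3=0$ and $\dot e_0=2\dot x_0$, so the kernel has
dimension two.

Modulo translations, the fibres of the map are therefore smooth curves, with
local coordinate $\Delta=x_0-e_0$. The fibre through the base point is the
$SU(3)$ family (\ref{path}) with complex $t=-\Delta$. On it, (\ref{split})
gives
\begin{equation}\label{hess}
J=J_0+\tfrac13\kappa|\Delta|^2+O(|\Delta|^3).
\end{equation}
This maximum is nondegenerate. By the implicit function theorem, every nearby
fibre has a nondegenerate maximum too. For $\Theta_\infty=0$ and imaginary
$\Theta_j$, these maxima form a real surface $\Sigma$, parametrized by
$\Theta_1$ and $\Theta_2$.

To apply (\ref{crit}) we need the zeros of $H$ to be simple and distinct from
the $e_j$. Comparing multiplicities in (\ref{pell}) shows that this holds
unless $P(x_0)=\pm2$. It therefore holds whenever
${\rm Re}\,\Theta(x_0)\neq0$. To find such points, we show that $\Delta$ is a
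local coordinate on $\Sigma$.

Take a tangent vector to $\Sigma$ at the base point with $\dot\Delta=0$. To
first order we can set $e_0=x_0=0$ and $F=x(x^3-4+ax^2+bx+d)$. The parameter
$d$ only rescales $x$, which changes $\Theta_\infty$ but not $\Theta_j$.
Integrating along the segments of $\Gamma$ gives
\[
\dot\Theta_j=\frac i2\,(a\mu_2\omega^{2j}+b\mu_1\omega^j),\qquad
\mu_l=\int_0^{4^{1/3}}\frac{r^{l+1/2}\,dr}{(4-r^3)^{3/2}},
\]
where the integrals are finite parts. All $\dot\Theta_j$ must be imaginary, so
\begin{equation}\label{ba}
b=\frac{\mu_2}{\mu_1}\,\bar a,\qquad
\frac{\mu_2}{\mu_1}=4^{1/3}\,
\frac{\Gamma(\frac76)\Gamma(\frac13)}{\Gamma(\frac23)\Gamma(\frac56)}
\simeq2.58 .
\end{equation}

Wherever $\Delta=0$, the variation $\dot e_0=2\dot x_0$ leaves $d\Theta$
unchanged and so is tangent to the fibre. The condition for a maximum is then
$\partial J/\partial e_0=0$. By $Z_3$ symmetry, only $b$ and $\bar a$ occur in
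the linearization of this derivative, and we find
\begin{equation}\label{grad}
\frac{\partial J}{\partial e_0}=\frac{J_0}{24}\,b+\frac{\kappa}{36}\,\bar a .
\end{equation}
The second coefficient follows from (\ref{hess}). Moving $e_0$ alone gives
$J=J_0+\kappa|e_0|^2/12+\cdots$, and after a translation it corresponds to
$a=3e_0$. The first follows from the map $e_j\to e_j/(1-\gamma e_j)$, which
multiplies $J$ by $\prod_{j=0}^3|1-\gamma e_j|$ and produces $b=-12\gamma$.

Since $3J_0\mu_2/\mu_1+2\kappa\simeq28$ is nonzero, (\ref{ba}) and
(\ref{grad}) force $a=b=0$. Then $\dot\Theta_\infty=0$ forces $d=0$. The
tangent vector vanishes, and $\Delta$ is a local coordinate on $\Sigma$.

Near the base point,
$\Theta(x_0)-\Theta(e_0)=\pm\frac{2i}{3}\Delta^{3/2}[1+o(1)]$, and
$\Theta(e_0)$ is imaginary on $\Sigma$. So ${\rm Re}\,\Theta(x_0)\neq0$ for
small negative $\Delta$. Fix an open subset of $\Sigma$, close to the base
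point, on which this inequality holds. For large $N$ it contains at least
$c_1N^2$ points with $\Theta_j=i\pi n_j/N$. They give distinct polynomials
$P_*$, since $P_*$ determines $F$ and $x_0$ through (\ref{pell}).

At each of these points ${\cal Z}$ has dimension one and coincides locally
with the fibre. Thus (a) holds with $q=1$. The zeros of $H$ satisfy
${\rm Re}\,\Theta=0$. The function $|{\rm Re}\,\Theta|$ is continuous in $x$
and in the parameters, grows at infinity, and at the base point vanishes only
on $\Gamma$. The zeros of $H$ therefore lie near $\Gamma$, uniformly in $N$,
and (b) follows from (\ref{C}). This proves (D).

\paragraph{Lifetime and the dilaton.}
The statements (A)--(D) concern the potential (\ref{V}). Their cosmological
consequences rest on the usual estimates of effective field theory, which we
now give.

By (\ref{B}) and (\ref{crit}), each minimum is enclosed by a barrier whose
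height is a fixed multiple of $|m\Lambda|^2$. Corrections to (\ref{V}) are
relatively small as $m/\Lambda\to0$. In particular, the Argyres--Douglas
theory has a Coulomb branch operator of dimension $6/5$~\cite{ad}. The mass
can give it a coupling of order $m\Lambda^{4/5}$, which changes the energy
density by about $|m\Lambda|^2|m/\Lambda|^{2/9}$. This may rearrange the state
close to the minimum and induce a parametrically small condensate, but it
cannot remove the barrier.

In an expanding universe the energy density of a homogeneous field does not
increase. A cold region that starts inside the barrier, with less than the
barrier energy, can leave only by tunnelling~\cite{col}. The Lagrangian is
$|\Lambda|^2$ times a kinetic term plus $|m\Lambda|^2$ times a potential, both
free of parameters. Rescaling the coordinates by $|m|$ shows, as in
ref.~\cite{oop}, that the bounce action is ${\cal B}|\Lambda/m|^2$, with
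${\cal B}$ a pure number.

If the cosmological constant is cancelled in the condensed vacuum, the trapped
region has a Hubble rate of at least about $|m\Lambda|/M_p$. For
$|\Lambda|\ll M_p$, the number of bubbles per Hubble volume and Hubble time is
then at most of order
\begin{equation}
\Big|\frac{M_p}{\Lambda}\Big|^4\exp\Big(-{\cal B}\,\Big|\frac\Lambda m\Big|^2\Big).
\end{equation}
For small enough $m$, the transition does not complete in that region.

A dilaton $S$ enters through $\Lambda^{2N}\propto e^{-8\pi^2S}$. In
(\ref{V}) this changes the overall scale of $V$ and the unit of $x$, but not
the function $J$. If $S$ is held fixed by other dynamics and
$|m|\ll|\Lambda|\ll M_p$, the existence of a barrier is therefore independent
of its value.

We can now compare with the two earlier descriptions. The barrier of
ref.~\cite{gold} surrounds a symmetric state of zero energy and is present for
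every $N$. In the theory studied here, the symmetric states with $N\geq3$ have
positive energy, and a barrier encloses them only for $N=3$. For all other $N$
there is a descending path, as ref.~\cite{mat} proposed. A descending path
does not guarantee condensation, however. By (C) and (D), the field can still
be caught in a false vacuum elsewhere on the Coulomb branch.

\section{Conclusion}

We studied the barrier to gaugino condensation in a four-dimensional gauge
theory whose K\"ahler metric is known, so that no four-fermion approximation
or cut-off is needed.

We first treated the chirally symmetric configurations. For $N\neq3$ they
descend to a condensed vacuum along explicit paths. For $N=3$ they descend to
the Argyres--Douglas points, which are local minima. We then found false vacua
with zero condensate for every $SU(3k)$, and at least $c_1N^2$ false vacua for
all large $N$. They are produced by the adjoint mass alone, which answers the
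question raised in ref.~\cite{ar}.

Our analysis requires $|m|\ll|\Lambda|$, and it does not decide whether these
minima survive in the pure ${\cal N}=1$ limit $|m|\gg|\Lambda|$. We have not
determined how large $N$ must be in (D), or classified all local minima.
Whether a hot universe actually enters one of them depends on the dynamics at
temperatures of order $\Lambda$, which remains to be studied.

\end{document}
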